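\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{NonvanCon}{Nonvanishing Conjecture}

\begin{document}

\title[A short proof of Nonvanishing for uniruled pairs]{A short proof of Nonvanishing for\\ uniruled log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazi\'c and Meng deduced Nonvanishing for uniruled projective log canonical pairs of dimension $n$ from Nonvanishing for smooth projective varieties of dimension $n-1$. We give a short proof of their theorem in full generality. A single extraction of divisors over a Mori fibre space replaces the use of minimal models in lower dimensions, of weak Zariski decompositions and of the numerical dimension.
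\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the uniruled case of the following statement about complex projective varieties. We call an $\R$-divisor \emph{$\R$-effective} if it is $\R$-linearly equivalent to an effective $\R$-divisor.

\begin{NonvanCon}
For a projective log canonical pair $(X,\Delta)$, the divisor $K_X+\Delta$ is $\R$-effective whenever it is pseudoeffective.
\end{NonvanCon}

The conjecture \emph{for smooth varieties} is the case where $X$ is smooth and $\Delta=0$. Our goal is a simpler proof of the main theorem of Lazi\'c and Meng \cite[Theorem 1.1]{LM21}.

\begin{thm}\label{main}
Assume the Nonvanishing conjecture for smooth projective varieties of dimension $n-1$. Let $(X,\Delta)$ be a projective log canonical pair of dimension $n$, with real coefficients, such that $X$ is uniruled and $K_X+\Delta$ is pseudoeffective. Then $K_X+\Delta$ is $\R$-effective.
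\end{thm}

The proof, given in Section \ref{sec:nonvan}, begins and ends as in \cite[Section 8]{DHP13} and \cite{Gon15}. One decreases $\Delta$ to a pseudoeffective threshold and finds a birational contraction $X\dashrightarrow V$ to a Mori fibre space $V\to Z$ on which $K_V+\Delta_V$ is relatively trivial. One would then like to lower the dimension by the canonical bundle formula or by adjunction. The difficulty lies in between. Discrepancies may drop along $X\dashrightarrow V$, so effectivity on $V$ does not formally imply effectivity on $X$; see \cite[Remark 3.4]{Gon15}.

In \cite{DHP13,Gon15} this is overcome by assuming good minimal models or Abundance in lower dimensions. Hashizume \cite{Has18} first constructs a minimal model of $(X,\Delta)$ from a sequence of perturbed models, in a joint induction on Nonvanishing and the existence of minimal models. Lazi\'c and Meng obtain minimal models in dimension $n-1$ from \cite{Has18,HH20}. They then use the termination theorem of \cite{LT22} for pairs with a weak Zariski decomposition, followed by a second relative MMP; when $Z$ is a point they use the theory of pairs of numerical dimension zero \cite{Gon11}.

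We replace all of this by the following unconditional statement.

\begin{thm}\label{model}
Let $(X,\Delta)$ be a projective log canonical pair with $K_X+\Delta$ pseudoeffective. Let $q\colon X\to V$ be a birational morphism and $f\colon V\to Z$ a fibration between normal projective varieties, and set $\Delta_V:=q_*\Delta$. Assume that:
\begin{enumerate}
\item[(i)] $V$ is $\Q$-factorial and klt, and $-K_V$ is ample over $Z$,
\item[(ii)] $(V,\Delta_V)$ is log canonical and $K_V+\Delta_V\sim_{\R,Z}0$.
\end{enumerate}
Then there are a birational contraction $\varphi\colon X\dashrightarrow Y$ to a $\Q$-factorial projective variety and a fibration $g\colon Y\to T$, both over $Z$, such that for $\Delta_Y:=\varphi_*\Delta$ we have:
\begin{enumerate}
\item[(a)] $K_Y+\Delta_Y\sim_\R g^*L$ for an $\R$-Cartier $\R$-divisor $L$ on $T$,
\item[(b)] the maps $Y\dashrightarrow V$ and $T\to Z$ are isomorphisms over a dense open subset of $Z$,
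\item[(c)] $r^*(K_X+\Delta)\geq s^*(K_Y+\Delta_Y)$ on a common resolution $r\colon U\to X$, $s\colon U\to Y$.
\end{enumerate}
\end{thm}

The idea is to put back on $V$ exactly those divisors of $X$ whose discrepancy has dropped. They have negative discrepancy with respect to $(V,\Delta_V)$. Hence they can be extracted, and the resulting variety is still of Fano type over $Z$. On such a variety the relative MMP ends with a semiample divisor by \cite{BCHM}, even if the pair is only log canonical. The two facts about varieties of Fano type used here are familiar from the theory of complements, see \cite[Section 2]{PS09} and \cite[2.13]{Bir19}; the contribution of this paper is to apply them at this point of the argument. For a much more general criterion for the existence of relative good minimal models, compare \cite[Theorem 1.1]{HX13}.

Three deep results remain in the proof of Theorem \ref{main}: the MMP of \cite{BCHM}, the ACC theorems of \cite{HMX14}, and Ambro's canonical bundle formula. All three are also needed in \cite{Has18} and in \cite{LM21}, where the ACC theorems enter through \cite{LT22}. We use no earlier reduction of the Nonvanishing conjecture. In fact, the same argument reproves the Nonvanishing part of \cite[Theorem 1.4]{Has18}, as well as \cite[Theorem 4.1]{Gon15} with real coefficients allowed:

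\begin{coro}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] If the Nonvanishing conjecture holds for smooth projective varieties of dimension $n$, then it holds for all projective log canonical pairs of dimension at most $n$.
\item[(b)] The Nonvanishing conjecture holds for projective klt pairs whose underlying variety is rationally connected.
\end{enumerate}
\end{coro}

Proofs of Nonvanishing and Abundance in all dimensions have recently been announced in \cite{Ope26,HJL26}. These preprints take the earlier reductions as input: the first uses \cite[Theorem 1.4]{Has18} and the second uses \cite[Theorem 1.3]{LM21}. Nothing from them is used below.

\section{Preliminaries}\label{sec:prelim}

Varieties are normal and projective over $\C$, and divisors have real coefficients. In a pair $(X,\Delta)$, the divisor $\Delta$ is effective and $K_X+\Delta$ is $\R$-Cartier. Discrepancies $a(E,X,\Delta)$ and singularities of pairs are as in \cite{KM98}, and canonical divisors on birational varieties are chosen compatibly. Discrepancies are affine functions of the boundary, so a convex combination of a klt boundary and a log canonical boundary is klt if the former has positive weight.

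A \emph{fibration} is a surjective morphism with connected fibres. We write $D\sim_{\R,Z}D'$ if $D-D'$ is $\R$-linearly equivalent to the pullback of an $\R$-Cartier divisor on $Z$. A birational map $X\dashrightarrow Y$ is a \emph{birational contraction} if each prime divisor on $Y$ is the strict transform of one on $X$. If $Y$ is $\Q$-factorial, then pushforward by such a map preserves pseudoeffectivity.

Let $p\colon W\to X$ be a log resolution of a log canonical pair $(X,\Delta)$. We define $\Delta_W$ by
\begin{equation}\label{eq:res}
K_W+\Delta_W=p^*(K_X+\Delta)+E,
\end{equation}
where $\Delta_W$ and $E$ are effective and have no common component. Then $p_*\Delta_W=\Delta$, and the log smooth pair $(W,\Delta_W)$ is log canonical; it is klt if $(X,\Delta)$ is klt. The Nonvanishing conjecture for $(W,\Delta_W)$ implies the conjecture for $(X,\Delta)$.

We use the Negativity lemma in the following form: if $r$ is a birational morphism and $F$ is an $\R$-Cartier divisor such that $-F$ is $r$-nef and $r_*F\geq0$, then $F\geq0$. See \cite[Lemma 3.39]{KM98} and \cite[Lemma 3.6.2]{BCHM}.

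\medskip

We now state the three results mentioned in the introduction. The first consists of \cite[Corollaries 1.3.3, 1.4.3, 1.4.2 and 3.9.2]{BCHM}.

\begin{thm}\label{bchm}
Let $(X,B)$ be a $\Q$-factorial klt pair.
\begin{enumerate}
\item[(a)] If $K_X+B$ is not pseudoeffective, then some $(K_X+B)$-MMP ends with a $\Q$-factorial klt pair $(V,B_V)$ and a Mori fibre space $V\to Z$. Thus $\dim Z<\dim V$, $\rho(V/Z)=1$, and $-(K_V+B_V)$ is ample over $Z$.
\item[(b)] Let $\mathcal E$ be a finite set of exceptional prime divisors $E$ over $X$ with $a(E,X,B)<0$. Then there is a birational morphism $X'\to X$ from a $\Q$-factorial variety whose exceptional divisors are exactly the elements of $\mathcal E$.
\item[(c)] Let $X\to Z$ be a fibration such that $B$ is big over $Z$ and $K_X+B$ is pseudoeffective over $Z$. Then some $(K_X+B)$-MMP over $Z$ ends with a $\Q$-factorial pair $(Y,B_Y)$ such that $K_Y+B_Y\sim_\R g^*H$, where $g\colon Y\to T$ is a fibration over $Z$ and $H$ is ample over $Z$.
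\end{enumerate}
\end{thm}

The second is \cite[Theorems 1.1 and 1.5]{HMX14}.

\begin{thm}\label{acc}
Fix a positive integer $d$ and a set $I\subseteq[0,1]$ which satisfies the descending chain condition. Consider all log canonical pairs $(X,B)$ of dimension at most $d$ with coefficients in $I$.
\begin{enumerate}
\item[(a)] The log canonical thresholds of nonzero reduced $\Q$-Cartier divisors with respect to these pairs satisfy the ascending chain condition.
\item[(b)] Only finitely many numbers occur as coefficients of those pairs for which $K_X+B\equiv0$.
\end{enumerate}
\end{thm}

The third is \cite[Theorem 0.2]{Amb05}, extended to real coefficients in \cite[Theorem 3.1]{FG12}.

\begin{thm}\label{cbf}
If $(Y,\Delta_Y)$ is a klt pair and $g\colon Y\to T$ is a fibration with $K_Y+\Delta_Y\sim_{\R,T}0$, then $K_Y+\Delta_Y\sim_\R g^*(K_T+\Delta_T)$ for some klt pair $(T,\Delta_T)$.
\end{thm}

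Finally, we recall an elementary and well-known fact.

\begin{lemma}\label{descent}
Let $h\colon S\to T$ be a surjective morphism and let $L$ be an $\R$-Cartier divisor on $T$. If $h^*L$ is $\R$-effective, respectively pseudoeffective, then so is $L$.
\end{lemma}

\begin{proof}
We may assume that $\dim T>0$. After cutting $S$ by very general hyperplanes, we may assume that $h$ is generically finite. If $h^*L\sim_\R D\geq0$, then $(\deg h)L\sim_\R h_*D\geq0$, as pushforward preserves principal divisors. If $h^*L$ is pseudoeffective and $H$ is ample on $T$, then $h^*(L+\varepsilon H)$ is big for all $\varepsilon>0$. Hence $L+\varepsilon H$ is $\R$-effective by the first case, and $L$ is pseudoeffective.
\end{proof}

\section{Good models over Fano fibrations}\label{sec:model}

This section contains the central step of the argument. Of the three theorems above, it needs only Theorem \ref{bchm}.

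\begin{proof}[Proof of Theorem \ref{model}]
We construct the following diagram.
\begin{center}
\begin{tikzcd}
X \arrow[r, dashed, "\psi"] \arrow[dr, "q" swap] & X' \arrow[r, dashed] \arrow[d, "\pi"] & Y \arrow[r, "g"] & T \arrow[dl] \\
& V \arrow[r, "f"] & Z &
\end{tikzcd}
\end{center}

\emph{Step 1.}
We first extract the divisors whose discrepancy has dropped. Write $K_X+\Gamma=q^*(K_V+\Delta_V)$, and let $\mathcal E$ be the finite set of prime divisors $E$ on $X$ with
$$\mult_E\Gamma>\mult_E\Delta.$$
They are $q$-exceptional because $q_*\Gamma=q_*\Delta$, and they satisfy $a(E,V,\Delta_V)=-\mult_E\Gamma<0$ because $\Delta\geq0$. Fix $0<\delta<1$ so small that
\begin{equation}\label{eq:delta}
a\big(E,V,(1-\delta)\Delta_V\big)<0\quad\text{for all }E\in\mathcal E.
\end{equation}
The pair $\big(V,(1-\delta)\Delta_V\big)$ is klt by (i) and (ii). By Theorem \ref{bchm}(b) there is a birational morphism $\pi\colon X'\to V$ from a $\Q$-factorial variety which extracts exactly the divisors in $\mathcal E$.

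The induced map $\psi\colon X\dashrightarrow X'$ is a birational contraction. Setting $\Delta':=\psi_*\Delta$ and $N:=\psi_*(\Gamma-\Delta)$, we have
\begin{equation}\label{eq:N}
K_{X'}+\Delta'=\pi^*(K_V+\Delta_V)-N\sim_{\R,Z}-N.
\end{equation}
By the choice of $\mathcal E$, the divisor $N$ is effective, and its support is the union of the $\pi$-exceptional divisors. In particular, $(X',\Delta')$ is log canonical. Since $V$ is $\Q$-factorial, $\Supp N$ is the whole exceptional locus of $\pi$ by \cite[Corollary 2.63]{KM98}.

The divisor $K_{X'}+\Delta'=\psi_*(K_X+\Delta)$ is pseudoeffective. By \eqref{eq:N}, the restriction of $-N$ to a very general fibre of $X'\to Z$ is then pseudoeffective, so $\Supp N$ does not dominate $Z$. Let $Z^\circ\subseteq Z$ be the complement of its image. Over this dense open set, $\pi$ is an isomorphism and $K_{X'}+\Delta'$ is relatively numerically trivial.

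\medskip

\emph{Step 2.}
We now run an MMP on $X'$ and prove (a) and (b). By (i) and Bertini's theorem, there is a divisor $A\geq0$ such that $A\sim_{\R,Z}-K_V$ and $(V,A)$ is klt. Define $\Theta$ by
$$K_{X'}+\Theta=\pi^*\big(K_V+(1-\delta)\Delta_V+\delta A\big)\sim_{\R,Z}0.$$
By \eqref{eq:delta} we have $\Theta\geq\delta\pi^*A$, so $\Theta$ is effective and big over $Z$. The pair $(X',\Theta)$ is klt, since $\big(V,(1-\delta)\Delta_V+\delta A\big)$ is. Set $B:=\frac12(\Delta'+\Theta)$. Then $(X',B)$ is klt, $B$ is big over $Z$, and
\begin{equation}\label{eq:half}
K_{X'}+\Delta'\sim_{\R,Z}2(K_{X'}+B).
\end{equation}
Theorem \ref{bchm}(c) gives a $(K_{X'}+B)$-MMP $X'\dashrightarrow Y$ over $Z$ and a fibration $g\colon Y\to T$ over $Z$ such that $K_Y+B_Y\sim_\R g^*H$, with $H$ ample over $Z$. Let $\varphi\colon X\dashrightarrow Y$ be the composite map. Pushing \eqref{eq:half} forward to $Y$ gives (a).

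Over $Z^\circ$ the divisor $K_{X'}+B$ is relatively numerically trivial, so each step of the MMP is an isomorphism there. For the same reason, $H$ is both relatively ample and relatively numerically trivial over $Z^\circ$. Thus the fibration $T\to Z$ is finite, hence an isomorphism, over $Z^\circ$. This proves (b).

\medskip

\emph{Step 3.}
It remains to prove (c). Take a common resolution with morphisms $r\colon U\to X$, $r'\colon U\to X'$ and $s\colon U\to Y$, and set
$$F:=r^*(K_X+\Delta)-s^*(K_Y+\Delta_Y).$$
By \eqref{eq:half}, the map $X'\dashrightarrow Y$ is also a $(K_{X'}+\Delta')$-MMP, and $K_Y+\Delta_Y$ is nef over $Z$. Discrepancies do not decrease in an MMP, so \eqref{eq:N} gives
$$s^*(K_Y+\Delta_Y)\leq r'^*(K_{X'}+\Delta')=r^*(K_X+\Gamma)-r'^*N.$$
Consequently,
$$r_*F\geq\Delta-\Gamma+r_*r'^*N\geq\Delta-\Gamma+\sum_{E\in\mathcal E}\mult_E(\Gamma-\Delta)\,E\geq0,$$
where the last inequality is the definition of $\mathcal E$. A curve contracted by $r$ maps to a point of $Z$, so $-F$ is $r$-nef. The Negativity lemma now gives $F\geq0$.
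\end{proof}

\section{Nonvanishing for uniruled pairs}\label{sec:nonvan}

We first produce the fibration to which Theorem \ref{model} will be applied. The next lemma and its proof go back to \cite[Proposition 8.7]{DHP13} and \cite[Lemma 3.1]{Gon15}; we give the argument in the case that we need.

\begin{lemma}\label{mfs}
Let $(X,\Delta)$ be a log smooth pair with $\Delta=B+cG$, where $0<c\leq1$, the divisor $G$ is reduced, and $B\geq0$ satisfies $\lfloor B\rfloor=0$ and has no common component with $G$. Assume that $K_X+\Delta$ is pseudoeffective and that $K_X+B+tG$ is not pseudoeffective for $0\leq t<c$.

Then there are a birational contraction $X\dashrightarrow V$ and a fibration $V\to Z$ with $\dim Z<\dim X$ such that conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{model} hold for the pushforward $\Delta_V$ of $\Delta$, and the pushforward of $G$ dominates $Z$.
\end{lemma}

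\begin{proof}
Choose positive numbers $t_i<c$ converging to $c$. Apply Theorem \ref{bchm}(a) to the klt pair $(X,B+t_iG)$ to obtain $X\dashrightarrow V_i\to Z_i$, and denote by $B_i$ and $G_i$ the pushforwards of $B$ and $G$ to $V_i$.

The curves in the fibres of $V_i\to Z_i$ cover $V_i$ and are numerically proportional, so every pseudoeffective divisor on $V_i$ is nef over $Z_i$. This applies to $B_i+t_iG_i$ and to $K_{V_i}+B_i+cG_i$. Since $-(K_{V_i}+B_i+t_iG_i)$ is ample over $Z_i$, it follows that $-K_{V_i}$ and $G_i$ are ample over $Z_i$, and that
$$K_{V_i}+B_i+c_iG_i\equiv_{Z_i}0\quad\text{for some }c_i\in(t_i,c].$$
In particular, $G_i$ dominates $Z_i$.

The log canonical threshold of $G_i$ with respect to $(V_i,B_i)$ is at least $t_i$. If infinitely many of these thresholds were smaller than $c$, they would contain a strictly increasing sequence, contrary to Theorem \ref{acc}(a). Hence $(V_i,B_i+cG_i)$ is log canonical for $i\gg0$.

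For such $i$, restrict $(V_i,B_i+c_iG_i)$ to a general fibre over $Z_i$. We obtain a log canonical pair with numerically trivial log canonical divisor. The number $c_i$ occurs among its coefficients, and all the others are coefficients of $B$. The set of all $c_i$ satisfies the descending chain condition, since $c_i\leq c$ and $c_i\to c$. It is therefore finite by Theorem \ref{acc}(b), so $c_i=c$ for $i\gg0$.

Fix such an $i$ and set $V:=V_i$ and $Z:=Z_i$. The morphism $V\to Z$ is the contraction of a $K_V$-negative extremal ray of a $\Q$-factorial klt variety. The divisor $K_V+\Delta_V$ is trivial on this ray, hence is a real combination of Cartier divisors which are trivial on it. Thus $K_V+\Delta_V\sim_{\R,Z}0$ by the Contraction theorem \cite[Theorem 3.7(4)]{KM98}.
\end{proof}

We can now give the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main}]
As in \cite[Lemma 3.2]{Has18}, the hypothesis extends to smooth varieties of any dimension at most $n-1$: take the product with an abelian variety and apply Lemma \ref{descent} to the projection.

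We prove the following by induction on $d\leq n$: if $(X,\Delta)$ is a log canonical pair of dimension $d$ with $K_X+\Delta$ pseudoeffective, and if $X$ is uniruled in the case $d=n$, then $K_X+\Delta$ is $\R$-effective. The case $d=0$ is trivial. For $d>0$, the induction hypothesis covers all log canonical pairs of dimension less than $d$.

\medskip

\emph{Step 1.}
By \eqref{eq:res} we may take $(X,\Delta)$ to be log smooth. If $K_X$ is pseudoeffective, then $X$ is not uniruled by \cite[Corollary 4.11]{Deb01}. In that case $d<n$, so $K_X$ is $\R$-effective, and so is $K_X+\Delta$. Assume from now on that $K_X$ is not pseudoeffective.

The divisors $D$ with $0\leq D\leq\Delta$ and $K_X+D$ pseudoeffective form a nonempty compact set, and it suffices to prove the claim for one of them. We replace $\Delta$ by one for which the sum of the coefficients is smallest; note that it is nonzero. Let $c$ be the largest coefficient of $\Delta$, let $G$ be the sum of the components with coefficient $c$, and set $B:=\Delta-cG$. By minimality, Lemma \ref{mfs} applies and yields $X\dashrightarrow V\to Z$.

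\medskip

\emph{Step 2.}
Choose a log resolution $p\colon W\to X$ of $(X,\Delta)$ such that the induced map $q\colon W\to V$ is a morphism, and define $\Delta_W$ by \eqref{eq:res}. As $X\dashrightarrow V$ is a birational contraction, we have $q_*\Delta_W=\Delta_V$. Theorem \ref{model}, applied to $(W,\Delta_W)$, gives a birational contraction $W\dashrightarrow Y$ and a fibration $g\colon Y\to T$ with
$$K_Y+\Delta_Y\sim_\R g^*L\quad\text{and}\quad\dim T=\dim Z<d.$$
The divisor $K_Y+\Delta_Y$ is pseudoeffective, being the pushforward of $K_W+\Delta_W$. Hence $L$ is pseudoeffective by Lemma \ref{descent}.

By Theorem \ref{model}(c), the pair $(Y,\Delta_Y)$ is log canonical, and it is klt if $c<1$. By the same inequality, if $K_Y+\Delta_Y$ is $\R$-effective, then so are $K_W+\Delta_W$ and $K_X+\Delta$. It thus remains to show that $K_Y+\Delta_Y$ is $\R$-effective.

\medskip

\emph{Step 3.}
Suppose that $c<1$. By Theorem \ref{cbf} there is a klt pair $(T,\Delta_T)$ with $K_Y+\Delta_Y\sim_\R g^*(K_T+\Delta_T)$. The divisor $K_T+\Delta_T$ is pseudoeffective by Lemma \ref{descent}, hence $\R$-effective by induction. Therefore $K_Y+\Delta_Y$ is $\R$-effective.

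\medskip

\emph{Step 4.}
Suppose that $c=1$. By Lemma \ref{mfs}, a component of $\lfloor\Delta_V\rfloor$ dominates $Z$. By Theorem \ref{model}(b), its strict transform on $Y$ is a component of $\lfloor\Delta_Y\rfloor$ which dominates $T$. Let $S$ be the normalisation of this component and let $h\colon S\to T$ be the induced surjection. Adjunction \cite[Section 4.1]{Kol13} gives a log canonical pair $(S,\Delta_S)$ of dimension $d-1$ with
$$K_S+\Delta_S\sim_\R(K_Y+\Delta_Y)|_S\sim_\R h^*L.$$
This divisor is pseudoeffective because $L$ is, so it is $\R$-effective by induction. By Lemma \ref{descent} the divisor $L$ is $\R$-effective, and so is $K_Y+\Delta_Y$.
\end{proof}

The remaining statements from the introduction are contained in this argument.

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), apply the induction above with $n+1$ in place of $n$ and keep the cases $d\leq n$.

For (b), run the same induction within the class of rationally connected klt pairs. A rationally connected variety of positive dimension is uniruled, so the hypothesis on smooth varieties is never invoked in Step 1. We always have $c<1$, so Step 4 does not occur. Finally, the variety $T$ in Step 3 is dominated by $X$ and is therefore rationally connected.
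\end{proof}

\end{document}
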